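# Series representation for separately $\ell_p$-symmetric random arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $0<p<2$ we determine all infinite random arrays with $d$ indices whose law is invariant under linear isometries of $\ell_p$ acting on each index separately. Every such array is a sum, over the partitions of $\{1,\dots,d\}$, of iterated series in which Poisson radii multiply an independent exchangeable array. This was known for $d=1$, and its counterpart for $p=2$ is the Aldous–Kallenberg theory of rotatable arrays. In contrast to the Gaussian case, multiple stochastic integrals do not exhaust the class. For matrices we show that the admissible kernels are exactly those satisfying an explicit $L^p\log L$ condition.

*Keywords:* exchangeable array, LePage series, multiple stable integral, rotatability

*MSC 2020:* 60G09, 60G52, 60E07

## 1. Introduction

Let $0<p<2$ and $d\in\mathbb N$ be given, and put $[d]:=\{1,\dots,d\}$. A *block map* is a real matrix $(a_{ij})_{i,j\in\mathbb N}$ whose rows have finite, pairwise disjoint supports and $\ell_p$-norm one. Its rows are the images of the unit vectors under an isometry of $\ell_p$ into itself. Permutations, sign changes and passages to subsequences are examples. We call a real random array $X=(X_i)_{i\in\mathbb N^d}$ *separately $\ell_p$-symmetric* if
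$$
\Big(\sum_{j}a_{i_kj}\,X_{i_1,\dots,i_{k-1},\,j,\,i_{k+1},\dots,i_d}\Big)_{i\in\mathbb N^d}\sim X \tag{1}
$$
for every $k\in[d]$ and every block map, where $\sim$ denotes equality in law.

For $d=1$ the solutions of (1) are the scale mixtures of iid symmetric $p$-stable sequences, by a theorem of Bretagnolle, Dacunha-Castelle and Krivine [3]. For $p=2$ the corresponding problem was solved by Aldous [1] for matrices and by Kallenberg [8] for all $d$. Extending this multivariate theory to $p<2$ is one of the open problems of the area; see the survey [10]. We solve it for separate invariance, for all $d$ and all $p\in(0,2)$. Joint invariance, where one map acts on all indices at once, is not treated.

Our tool is the factorization of the jumps of a stable law into a radius and a direction. Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit rate Poisson process on $(0,\infty)$, let $\epsilon_1,\epsilon_2,\dots$ be independent fair signs, and set
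$$
\xi_n:=\epsilon_n\,\Gamma_n^{-1/p}.
$$
Every symmetric $p$-stable vector has the law of a series $\sum_n\xi_nZ_n$ with iid directions $Z_n$ [13]. The law of the directions is far from unique. The main step is to choose it, for the slices of $X$ along one index, so that the directions inherit the symmetries of $X$ in all other indices. The factorization can then be repeated.

To state the result, take independent copies $(\xi^B_{u,n})_{n\ge1}$ of $(\xi_n)_{n\ge1}$, one for each nonempty $B\subset[d]$ and each $u\in\mathbb N^B$. We call $(u,n)$ a *label* of $B$. Independently, take iid uniform variables $U^\tau_\lambda$ on $[0,1]$, one for each family $\tau$ of disjoint nonempty subsets of $[d]$ and each assignment $\lambda$ of labels to the members of $\tau$. The empty family contributes a single variable $U^\emptyset$. We prove that $X$ is separately $\ell_p$-symmetric if and only if it has the law of an array
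$$
\sum_{\pi}\ \sum_{n\in\mathbb N^\pi}\ \Big(\prod_{B\in\pi}\xi^B_{i_B,n_B}\Big)\,
f_\pi\Big(\big(U^\tau_{(i_B,n_B)_{B\in\tau}}\big)_{\tau\subset\pi}\Big),\qquad i\in\mathbb N^d. \tag{2}
$$
Here $\pi$ runs through the partitions of $[d]$, $i_B:=(i_k)_{k\in B}$, and the $f_\pi$ are Borel functions. The sum over $n$ is an iterated series, with the blocks ordered by their smallest elements and the block containing $1$ outermost. We say that (2) *converges* if each of these series converges almost surely. This is the only restriction on the $f_\pi$.

For $d=2$, conditionally on $U^\emptyset$, the array (2) takes the form
$$
X_{ij}=c\,S_{ij}+\sum_{m\ge1}\xi_{i,m}\sum_{n\ge1}\xi'_{j,n}\,g\big(U_{i,m},V_{j,n},W_{i,m,j,n}\big), \tag{3}
$$
with $c\ge0$ and iid standard symmetric $p$-stable $S_{ij}$. We determine exactly which kernels $g$ may occur. We also show that the third argument of $g$ cannot be dropped. Hence the representation obtained from the Gaussian one by replacing multiple Wiener–Itô integrals with multiple stable integrals is incomplete.

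Section 2 reviews earlier results and lists the facts we use. Section 3 analyzes the Lévy measure of the slices. Section 4 proves the representation (2), and Section 5 treats matrices.

## 2. Background on symmetries of sequences and arrays

Three earlier groups of results are close to ours.

The first concerns sequences. Rotatable sequences are scale mixtures of iid Gaussian ones [5], and the stable analogue is due to [3]. See [2, 9] for expositions.

The second concerns rotatable arrays. Dawid [4] conjectured, and Aldous [1] proved, that separately rotatable matrices are mixtures of arrays $cG_{ij}+\sum_k\alpha_kG'_{ik}G''_{jk}$ built from independent standard Gaussian variables. Kallenberg [8] represented rotatable arrays of any order by multiple Wiener–Itô integrals indexed by partitions. The stable counterparts of these integrals have been studied as objects in their own right [11, 15]. Their series expansions [16] are the terms of (2) in which $f_\pi$ depends only on the $U^\tau$ with $|\tau|\le1$.

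The third concerns exchangeable arrays [1, 6] and random measures. Kallenberg's description of exchangeable random measures on the plane [7] also combines Poisson processes with randomization on pairs of points. It is the nearest relative of (3).

We use the following four facts.

**(F1)** *De Finetti's theorem* [2, 9]. Let $W,Y_1,Y_2,\dots$ take values in Polish spaces, with joint law invariant under finite permutations of the $Y_j$. Then the empirical measures of $(Y_j)$ converge a.s. to a random probability measure $\mu$, the *directing measure*, and given $(W,\mu)$ the $Y_j$ are iid with law $\mu$. In particular, every deterministic subsequence has the same directing measure. For real $Y_j$, the empirical distribution functions converge uniformly, and $Y_j=0$ a.s. on $\{\mu=\delta_0\}$.

**(F2)** *The Aldous–Hoover theorem* [1, 6], [9, Chapter 7]. Let $\mathcal B$ be a finite set. An array $(Z_m)_{m\in\mathbb N^{\mathcal B}}$ with values in a Polish space, whose law is invariant under finite permutations of each index separately, has the law of $\big(f((U^\tau_{m_\tau})_{\tau\subset\mathcal B})\big)_m$ for a Borel function $f$ and iid uniform variables $U^\tau_{m_\tau}$.

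**(F3)** *Lévy measures* [14, 17]. Let $S$ be countable. A symmetric $p$-stable law $\mu$ on $\mathbb R^S$ has a unique Lévy measure $\Lambda$ on $\mathbb R^S\setminus\{0\}$. It determines $\mu$ and depends measurably on $\mu$. It is symmetric, and satisfies $\Lambda(rC)=r^{-p}\Lambda(C)$ for $r>0$ and $\Lambda(|y_s|>1)<\infty$ for $s\in S$. The image of $\mu$ under a continuous linear map $A$ has Lévy measure $A_*\Lambda$, where mass sent to $0$ is discarded.

**(F4)** *LePage series* [13, 17]. Let $Z,Z_1,Z_2,\dots$ be iid in $\mathbb R^S$ and independent of $(\xi_n)$. The coordinate $s$ of $\sum_n\xi_nZ_n$ converges a.s. if $\mathrm E|Z_s|^p<\infty$, and diverges a.s. otherwise. If all coordinates converge, the sum is symmetric $p$-stable with Lévy measure
$$
C\mapsto\int_0^\infty\Pr\big(r^{-1/p}\epsilon_1Z\in C\big)\,\mathrm dr. \tag{4}
$$

## 3. The Lévy measure of the slices

Each application of (F4) trades an index with the symmetry (1) for exchangeable indices. We therefore work with families of arrays that have indices of both kinds.

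Let $K=L\cup E$ be a finite set of *axes*, split into disjoint sets of *linear* and *exchangeable* ones. Let $T$ be a countable set, and let $K_t\subset K$ for $t\in T$. A *position* is a pair $s=(t,i)$ with $i\in\mathbb N^{K_t}$. For $k\in K_t$ we call $i_k$ the $k$-index of $s$, and write $s[k\to m]$ for the position in which it is replaced by $m$.

A *symmetry along $k$* is a block map if $k\in L$, and a finite permutation if $k\in E$. It acts on the $k$-index of all components $t$ with $k\in K_t$, and leaves the other components unchanged.

**Definition 1 (Systems).** A family $X=(X_s)$ of real random variables indexed by all positions is a *system* if its law is invariant under every symmetry along every axis, and if
$$
\sup_{M\ge1}\frac1M\sum_{m=1}^M\big|X_{s[k\to m]}\big|^p<\infty\quad\text{a.s.} \tag{5}
$$
for every $k\in E$ and every position $s$ that has a $k$-index.

For the rest of this section we fix a system $X$ and an axis $l\in L$. Write $X=(W,(Y_j)_{j\ge1})$, where $W$ collects the components with $l\notin K_t$ and $Y_j$ collects the entries with $l$-index $j$. The slices $Y_j$ take values in
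$$
\mathbb Y:=\prod_{t:\ l\in K_t}\mathbb R^{\mathbb N^{K_t\setminus\{l\}}}.
$$
From now on, positions refer to $\mathbb Y$, and symmetries are along axes other than $l$.

**Lemma 2 (Slices are conditionally stable).** The directing measure $\mu$ of $(Y_j)$ is a.s. symmetric $p$-stable. Its Lévy measure $\Lambda$ satisfies, for every symmetry $A$,
$$
(AW,A_*\Lambda)\sim(W,\Lambda). \tag{6}
$$

*Proof.* Let $|\alpha|^p+|\beta|^p=1$. The sequence
$$
Y_1,\quad \alpha Y_2+\beta Y_3,\quad Y_4,\quad \alpha Y_5+\beta Y_6,\quad\dots
$$
has the law of $(Y_j)$. So its odd and even terms have the same directing measure. This means that a.s. $\mu$ is the image of $\mu\otimes\mu$ under $(y,y')\mapsto\alpha y+\beta y'$. By continuity this holds a.s. for all such pairs $(\alpha,\beta)$ simultaneously, which is symmetric $p$-stability.

Finally, $(AW,(AY_j)_j)\sim(W,(Y_j)_j)$, and $(AY_j)$ has directing measure $A_*\mu$. Now (F3) gives (6). $\square$

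We say that a property holds for *almost every $y$* if, with probability one, it holds for $\Lambda$-almost every $y$. A nonzero $y\in\mathbb Y$ is *pinned at $m$ along $k$* if every position $s$ with $y_s\neq0$ has a $k$-index and this index equals $m$.

**Lemma 3 (No pinning along exchangeable axes).** For $k\in E$, almost no $y$ is pinned along $k$.

*Proof.* Fix a position $s$ with a $k$-index, and put
$$
b_m:=\Lambda\big(y\text{ is pinned at }m\text{ along }k,\ |y_{s[k\to m]}|>1\big).
$$
By homogeneity it suffices to show that all $b_m$ vanish a.s.

Split $\Lambda$ into its restrictions to the disjoint sets of points pinned at $m=1,2,\dots$ along $k$, and a remainder. Conditionally on $\Lambda$, the entries of $Y_1$ at the positions $s[k\to m]$ then have the joint law of
$$
\big(R_m+\kappa\,b_m^{1/p}S_m\big)_{m\ge1}.
$$
Here $\kappa>0$ is a constant, and the $S_m$ are iid standard symmetric $p$-stable and independent of $(R_m)$. The same is true with $-S_m$ in place of $S_m$. Both sequences satisfy (5), hence so does their difference:
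$$
\sup_M\frac1M\sum_{m\le M}b_m|S_m|^p<\infty\quad\text{a.s.}
$$

By (6), the sequence $(b_m)$ is exchangeable. On the event that some $b_m$ is positive, (F1) gives a $\delta>0$ for which $\{m:b_m>\delta\}$ has positive density. Since $\mathrm E|S_1|^p=\infty$, the strong law of large numbers makes the supremum infinite on this event. The event is therefore null. $\square$

For $J\subset L\setminus\{l\}$, let
$$
\mathbb Y_J:=\prod_{t:\ J\cup\{l\}\subset K_t}\mathbb R^{\mathbb N^{K_t\setminus(J\cup\{l\})}}.
$$
For $u\in\mathbb N^J$, let $e_u:\mathbb Y_J\to\mathbb Y$ be the map that places $z$ at the positions whose $J$-indices equal $u$, and puts zeros everywhere else.

For $z\in\mathbb Y_J$, denote by $z_t(m)$ the entry of component $t$ all of whose indices equal $m$. It does not depend on $m$ if that component has no indices. If the empirical distribution functions of $(z_t(m))_{m\ge1}$ converge uniformly to the distribution function of a probability measure, we call this measure $\nu_t(z)$.

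Let $\mathbb Y_J^+$ be the set of $z$ for which all $\nu_t(z)$ exist and at least one differs from $\delta_0$. A point of $e_u(\mathbb Y_J^+)$ is pinned exactly along the axes in $J$, at the indices $u$. Thus the sets $e_u(\mathbb Y_J^+)$ are pairwise disjoint.

**Lemma 4 (Shape of the jumps).**

(a) Almost every $y$ belongs to one of the sets $e_u(\mathbb Y_J^+)$.

(b) Let $A$ be a symmetry along an axis $k\notin J$. For almost every $y$ of the form $e_uz$, the measures $\nu_t(Az)$ exist and equal $\nu_t(z)$.

*Proof.* For a position $s$ define a finite measure on $\mathbb Y$ by
$$
Q_s(C):=\mathrm E\Big[e^{-\Lambda(|y_s|>1)}\,\Lambda\big(C\cap\{|y_s|>1\}\big)\Big].
$$
By (6), $Q_s$ is invariant under every symmetry that leaves the coordinate $y_s$ unchanged. By homogeneity, a scale-invariant property that holds $Q_s$-a.e. holds for almost every $y$ with $y_s\ne0$. All properties below are scale invariant, and there are only countably many positions.

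*Step 1: diagonal sequences.* Fix $s$, and let $M$ bound all its indices. Fix $J,u,t$ with $J\cup\{l\}\subset K_t$. Let $D_m(y)$ be the entry of component $t$ whose $J$-indices are $u$ and whose other indices equal $m$, so that $D_m(e_uz)=z_t(m)$. Under $Q_s$ the sequence $(D_m(y))_{m>M}$ is exchangeable. By (F1) it has a limiting empirical distribution $Q_s$-a.e.

Part (b) is now clear if $A$ is a finite permutation or if $k\notin K_t$. Suppose that $A$ is a block map and $k\in K_t$. Choose $M'\ge M$ such that all rows $m>M'$ of $A$ are supported in $(M,\infty)$. Then choose $M'<m_1<m_2<\cdots$ so that the singletons $\{m_r\}$ for odd $r$ and the supports of the rows $m_r$ for even $r$ are all disjoint. Under $Q_s$, both
$$
\big(D_m(Ay)\big)_{m>M'}\qquad\text{and}\qquad D_{m_1}(y),\ D_{m_2}(Ay),\ D_{m_3}(y),\ D_{m_4}(Ay),\ \dots
$$
have the law of $(D_m(y))_{m>M}$. Indeed, every finite initial segment is obtained by applying a block map along $k$ and permutations along the other axes outside $J$, all acting as the identity on indices up to $M$.

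The odd and even terms of the second sequence therefore have the same directing measure. Hence so do $(D_m(y))_{m>M}$ and $(D_m(Ay))_{m>M'}$, which proves (b).

*Step 2: a dichotomy.* Let $s$ have $k$-index $j$, and put $N(y):=\#\{m:y_{s[k\to m]}\ne0\}$. We claim that almost every $y$ with $y_s\ne0$ and $N(y)<\infty$ is pinned at $j$ along $k$.

Let $s'$ be a position that has no $k$-index, or has a $k$-index different from $j$. For $n\in\mathbb N$ consider the numbers
$$
Q_{s'}\big(y_{s[k\to m]}\neq0,\ N(y)\le n\big).
$$
They are equal for all $m$ other than the $k$-index of $s'$, and their sum is at most $nQ_{s'}(\mathbb Y)<\infty$. So they vanish, in particular for $m=j$. Thus $y_{s'}=0$ for almost every $y$ under consideration, as claimed.

*Step 3: proof of (a).* Let $J$ be the set of axes along which $y$ is pinned, and let $u$ be the corresponding indices. By Lemma 3, $J\subset L\setminus\{l\}$ for almost every $y$. Choose $s=(t,i)$ with $y_s\ne0$. Then $J\subset K_t$ and $i_J=u$. Let $M$ bound the indices of $s$.

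Apply Step 2 successively to the axes in $K_t\setminus(J\cup\{l\})$. For almost every such $y$ we find a position $s'=(t,i')$ with $y_{s'}\ne0$, $i'_J=u$, and all other indices larger than $M$.

It remains to show, for fixed $s,s',J$ of this form, that
$$
Q_s\big(y_{s'}\ne0,\ (D_m(y))_m\text{ has limiting distribution }\delta_0\big)=0.
$$
Transpositions of indices larger than $M$ move $s'$ to the position of some $D_m$ with $m>M$. They preserve $Q_s$ and alter only finitely many terms of the diagonal sequence. The last assertion of (F1) finishes the proof. $\square$

Let $\Lambda_{J,u}$ be the measure on $\mathbb Y_J^+$ given by $\Lambda_{J,u}(C):=\Lambda(e_uC)$.

**Lemma 5 (Equivariant laws for the directions).** Almost surely, $\Lambda_J:=\Lambda_{J,u}$ does not depend on $u$. Moreover, there are probability measures $\sigma_J(\Lambda)$ on $\mathbb Y_J$, depending measurably on $\Lambda$, with the following properties.

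(a) Almost surely, the measure (4) formed with $Z\sim\sigma_J(\Lambda)$ equals $\Lambda_J$. In particular, every coordinate has a finite $p$-th moment under $\sigma_J(\Lambda)$.

(b) For a symmetry $A$ along $k$, almost surely
$$
\sigma_J(A_*\Lambda)=A_*\sigma_J(\Lambda)\ \text{ if }k\notin J,\qquad \sigma_J(A_*\Lambda)=\sigma_J(\Lambda)\ \text{ if }k\in J.
$$

*Proof.* Let $A=(a_{ij})$ act along $k$. If $k\notin J$, then $Ae_u=e_uA$, and by Lemma 4(b) almost every point of $e_u(\mathbb Y_J^+)$ stays in this set. If $k\in J$, then $Ae_uz=a_{iu_k}\,e_{u[k\to i]}z$, where $i$ is the row whose support contains $u_k$; if there is no such row, $Ae_uz=0$. By Lemma 4(a), symmetry and homogeneity,
$$
(A_*\Lambda)_{J,u}=
\begin{cases}
A_*\Lambda_{J,u},&k\notin J,\\[2pt]
\sum_j|a_{u_kj}|^p\,\Lambda_{J,u[k\to j]},&k\in J.
\end{cases} \tag{7}
$$

*Step 1: independence of $u$.* Let $k\in J$, let $C$ be a Borel set on which some coordinate is bounded away from zero, and put $b_j:=\Lambda_{J,u[k\to j]}(C)<\infty$. By (6) and (7), the sequence $(b_j)$ is exchangeable and
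$$
(b_1,b_2)\sim\Big(\frac1M\sum_{j=1}^Mb_{2j-1},\ \frac1M\sum_{j=1}^Mb_{2j}\Big),\qquad M\in\mathbb N.
$$
As $M\to\infty$, both averages converge a.s. to the same limit in $[0,\infty]$. Hence $b_1=b_2$ a.s. A countable determining class of sets $C$ gives the first assertion.

*Step 2: invariant radii.* For rational $\varepsilon\in(0,1)$ and $z\in\mathbb Y_J^+$, set
$$
\rho_{t,\varepsilon}(z):=\inf\{r\ge0:\nu_t(z)(|x|>r)\le\varepsilon\}.
$$
These functions are finite, even and homogeneous of degree one. At each $z$, at least one of them is positive.

We show that $\Lambda_J(\rho_{t,\varepsilon}>1)<\infty$ a.s. The sequence $\lambda_m:=\Lambda(|D_m(y)|>1)$ is finite and exchangeable. So there is a random $R<\infty$ for which $I:=\{m:\lambda_m\le R\}$ has density at least $1-\varepsilon/2$. If $\rho_{t,\varepsilon}(z)>1$, then $\{m\in I:|z_t(m)|>1\}$ has lower density at least $\varepsilon/2$. Fatou's lemma yields
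$$
\frac\varepsilon2\,\Lambda_J(\rho_{t,\varepsilon}>1)\le\liminf_{M\to\infty}\frac1M\sum_{m\in I,\ m\le M}\lambda_m\le R.
$$

*Step 3: construction of $\sigma_J$.* Enumerate these functions as $\rho_1,\rho_2,\dots$, and put
$$
C_n:=\{\rho_1=\dots=\rho_{n-1}=0<\rho_n\},\qquad c_n:=\Lambda_J\big(C_n\cap\{\rho_n>1\}\big)<\infty.
$$
The cones $C_n$ partition $\mathbb Y_J^+$. If $c_n=0$, let $\sigma_{J,n}:=\delta_0$. Otherwise, let $\sigma_{J,n}$ be the law of
$$
(2^nc_n)^{1/p}\,z/\rho_n(z)
$$
under the normalized restriction of $\Lambda_J$ to $C_n\cap\{\rho_n>1\}$. Define $\sigma_J(\Lambda):=\sum_n2^{-n}\sigma_{J,n}$.

For $x>0$ and a Borel set $F$, consider the set $\{z\in C_n:\rho_n(z)>x,\ z/\rho_n(z)\in F\}$. Both $\Lambda_J$ and the measure (4) give it the mass
$$
x^{-p}\,\Lambda_J\big(z\in C_n:\ \rho_n(z)>1,\ z/\rho_n(z)\in F\big).
$$
So the two measures agree. It follows that $\int|z_s|^p\,\mathrm d\sigma_J=\Lambda_J(|z_s|>1)<\infty$, which proves (a).

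By (7) and Step 1, $(A_*\Lambda)_J$ equals $\Lambda_J$ if $k\in J$, and $A_*\Lambda_J$ if $k\notin J$. In the second case $\rho_n(Az)=\rho_n(z)$ for $\Lambda_J$-a.e. $z$, by Lemma 4(b). This proves (b). $\square$

## 4. Proof of the series representation

We keep the notation of Section 3. For $J\subset L\setminus\{l\}$ put $B:=J\cup\{l\}$, and identify the set $\mathbb N^B\times\mathbb N$ of labels of $B$ with $\mathbb N$ by a fixed bijection.

Given $(W,\Lambda)$, draw independent elements $Z^J_m\sim\sigma_J(\Lambda)$ for all $J$ and all labels $m$. We regard $m$ as the index of a new exchangeable axis named $B$. Then $X':=(W,(Z^J_m))$ is a family of arrays. It keeps the components with $l\notin K_t$. Each other component $t$ is replaced by components $(t,B)$, $l\in B\subset K_t\cap L$, in which the linear axes belonging to $B$ have been traded for the single axis $B$.

**Lemma 6 (Removing one linear axis).** The family $X'$ is a system with linear axes $L\setminus\{l\}$. With radii $\xi^B_{(j,u),n}$ independent of $X'$, we have $(W,(Y_j))\sim(W,(\tilde Y_j))$, where
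$$
\tilde Y_j:=\sum_{J}\sum_{u\in\mathbb N^J}e_u\Big(\sum_{n\ge1}\xi^B_{(j,u),n}\,Z^J_{((j,u),n)}\Big) \tag{8}
$$
and all series converge a.s. in each coordinate.

*Proof.* Take the radii independent of $\Lambda$ as well, and condition on $(W,\Lambda)$. By (F4) and Lemma 5(a), the inner series in (8) converge, are independent, and have Lévy measures $\Lambda_J$. Each coordinate of $\tilde Y_j$ involves only finitely many of them. Thus the $\tilde Y_j$ are iid symmetric $p$-stable with Lévy measure
$$
\sum_{J,u}(e_u)_*\Lambda_J=\Lambda,
$$
by Lemma 4(a). The equality in law follows from (F1).

Invariance of $X'$ along the old axes follows from (6) and Lemma 5(b). Invariance along the new axes holds by construction. Condition (5) along a new axis follows from Lemma 5(a) and the conditional strong law of large numbers.

It remains to check (5) for each $Z^J_m$ along an old exchangeable axis. Let $m=((j,u),n)$, and reverse the sign of $\xi^B_{(j,u),n}$ in (8). This produces a second copy of $Y_j$, which differs from $\tilde Y_j$ by $2\,\xi^B_{(j,u),n}\,e_uZ^J_m$. Both copies satisfy (5). Hence so does their difference, and so does $Z^J_m$. $\square$

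**Theorem 7 (Separately $\ell_p$-symmetric arrays).** Let $0<p<2$ and $d\in\mathbb N$. A real random array indexed by $\mathbb N^d$ is separately $\ell_p$-symmetric if and only if it has the law of a convergent series (2).

*Proof.* *Necessity.* An array satisfying (1) is a system with one component, $L=[d]$ and $E=\emptyset$. Apply Lemma 6 with $l=1,2,\dots,d$ in turn.

After step $l$, the components are indexed by the families of disjoint subsets of $[d]$ that cover $\{1,\dots,l\}$ and each meet $\{1,\dots,l\}$. The members of the family are the exchangeable axes of the component, and the uncovered elements of $[d]$ are its linear axes. After step $d$ we obtain arrays $Z^\pi$ indexed by $\mathbb N^\pi$, one for each partition $\pi$. Their joint law is invariant under finite permutations of the labels of any one set $B$.

Each step expresses a system, in law, as a measurable function of the next system and independent radii. Substituting these identities into each other gives
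$$
X\sim\Big(\sum_\pi\sum_{n\in\mathbb N^\pi}\Big(\prod_{B\in\pi}\xi^B_{i_B,n_B}\Big)\,Z^\pi_{(i_B,n_B)_{B\in\pi}}\Big)_{i\in\mathbb N^d}.
$$
The radii are independent of $(Z^\pi)$, and the series converge a.s. in the order prescribed for (2).

Let $\mathcal B$ be the collection of nonempty subsets of $[d]$, and apply (F2) to the array $Z_m:=(Z^\pi_{m_\pi})_\pi$, $m\in\mathbb N^{\mathcal B}$. Suppose that $m$ and $m'$ agree on $\pi$ and differ in every other coordinate. Then the $\pi$-components of $Z_m$ and $Z_{m'}$ are equal, and they are conditionally independent given $(U^\tau_{m_\tau})_{\tau\subset\pi}$. Their common value is therefore a.s. a Borel function $f_\pi$ of these variables. This gives (2).

*Sufficiency.* Apply a block map along $k$ to a convergent series (2). For $B\ni k$ and $u\in\mathbb N^B$, consider the points
$$
a_{u_kj}\,\xi^B_{u[k\to j],n},\qquad n\ge1,\quad a_{u_kj}\ne0.
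$$
For fixed $j$, their moduli raised to the power $-p$ form a Poisson process of rate $|a_{u_kj}|^p$, and these rates sum to one. Listed by decreasing modulus, the points thus form a copy $(\hat\xi^B_{u,n})_n$ of $(\xi_n)$. The copies are independent because the rows have disjoint supports. For $B\not\ni k$, put $\hat\xi^B:=\xi^B$.

Sending each new label to the label of the point it came from defines injections that depend on the radii only. So the correspondingly relabelled uniform variables $\hat U$ are again iid and independent of $\hat\xi$.

Each partition has exactly one block $B\ni k$. The finite sum over $j$ commutes with the convergent series that precede the one for $B$. At the block $B$, it merges finitely many convergent series without changing the order within any of them. The transformed array is therefore the series (2) formed with $(\hat\xi,\hat U)$, and it has the same law. $\square$

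**Remark 1 (Convergence).** Each series in (2) has the form $\sum_n\xi_nH_n$, with $(H_n)$ exchangeable and independent of $(\xi_n)$. By (F1) and (F4), it converges a.s. exactly when the directing measure of $(H_n)$ a.s. has a finite $p$-th moment.

A simple sufficient condition is that $f_\pi\in L^r$ for all $\pi$ and some $r\in(p,2]$. To see this, condition on all Poisson points. Then $\sum_n\Gamma_n^{-r/p}<\infty$. If $\mathrm E|H_1|^r<\infty$, it follows that $\sum_n\xi_n^2H_n^2<\infty$ a.s., so the series converges. Averaging over its signs gives
$$
\mathrm E\Big|\sum_n\xi_nH_n\Big|^r\le\mathrm E|H_1|^r\sum_n\Gamma_n^{-r/p}.
$$
The claim follows by induction from the innermost series outwards.

## 5. Separately $\ell_p$-symmetric matrices

For $d=2$, Theorem 7 says that the solutions of (1) are the mixtures of the arrays (3). Here the recursive criterion of Remark 1 can be replaced by a single integral. For kernels without a third argument, this integral is the known condition for the existence of double stable integrals [11, 15].

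Let $U,V,W$ be independent and uniform on $[0,1]$. For a Borel function $g$ on $[0,1]^3$, put
$$
G:=|g(U,V,W)|^p,\qquad a(u):=\mathrm E|g(u,V,W)|^p,\qquad b(v):=\mathrm E|g(U,v,W)|^p.
$$

**Theorem 8 (Admissible kernels).** The iterated series in (3) converges a.s. if and only if
$$
\mathrm E\,G<\infty\qquad\text{and}\qquad \mathrm E\Big[G\,\log_+\frac{G}{a(U)\,b(V)}\Big]<\infty, \tag{9}
$$
where the integrand is zero on $\{G=0\}$.

*Proof.* By (F4), the inner series
$$
H:=\sum_n\xi_n\,g(U,V_n,W_n)
$$
converges a.s. exactly when $a<\infty$ a.e. Both sides of the equivalence imply this, so we assume it. Let $\mathrm E'$ denote integration over $U$ and $(W_n)$ only. Again by (F4), the outer series converges a.s. exactly when $\mathrm E'|H|^p<\infty$ a.s.

*Step 1: removing the signs.* Put
$$
\eta_n:=\frac{|g(U,V_n,W_n)|^p}{\Gamma_n},\qquad R:=\Big(\sum_n\eta_n^{2/p}\Big)^{p/2}.
$$
Integrating over the signs only, Jensen's inequality and the Paley–Zygmund inequality give
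$$
\mathrm E_\epsilon|H|^p\le R,\qquad \Pr\nolimits_\epsilon\big(|H|^p\ge2^{-p}R\big)\ge\tfrac3{16}.
$$
By the first bound, $\mathrm E'R<\infty$ implies $\mathrm E'|H|^p<\infty$ for almost all signs. Conversely, suppose that $\mathrm E'|H|^p\le M$ on a set of signs of probability at least $29/32$. Integrating over this set, the second bound and Fubini's theorem give $\frac3{32}2^{-p}\,\mathrm E'R\le M$. So we have to show that (9) is equivalent to $\mathrm E'R<\infty$ a.s.

*Step 2: removing finitely many points.* We have $\mathrm E'R\ge\sup_nb(V_n)/\Gamma_n$. If $\mathrm EG=\infty$, this is a.s. infinite by the Borel–Cantelli lemma. We may thus assume $\mathrm EG<\infty$.

Then only finitely many points satisfy $\Gamma_n\le b(V_n)$, and deleting them does not affect the finiteness of $\mathrm E'R$. We delete them. The remaining triples $(\Gamma_n,V_n,W_n)$ form a Poisson process with Lebesgue intensity on $\{(r,v,w):r>b(v)\}$.

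Given $U=u$, the expected number of $n$ with $\eta_n>x$ is at most $a(u)/x$. Consequently,
$$
\mathrm E\Big[\sum_n\eta_n^{2/p}1_{\{\eta_n\le a(u)\}}\,\Big|\,U=u\Big]\le\frac{2}{2-p}\,a(u)^{2/p}. \tag{10}
$$
Integration over $r$ also gives
$$
h(u):=\mathrm E\Big[\sum_n\eta_n1_{\{\eta_n>a(u)\}}\,\Big|\,U=u\Big]=\mathrm E\Big[G\log_+\frac{G}{a(u)b(V)}\,\Big|\,U=u\Big].
$$

*Step 3: sufficiency.* Split the terms of $R$ at the level $a(U)$. Jensen's inequality and (10) bound the small terms, and the large terms are bounded by their sum. This yields
$$
\mathrm ER\le\Big(\frac2{2-p}\Big)^{p/2}\mathrm EG+\mathrm E\,h(U),
$$
which is finite under (9).

*Step 4: necessity.* Suppose that $\mathrm E'R<\infty$ a.s. Then $I:=\mathrm E'\sup_n\eta_n$ is a.s. finite, and
$$
1\ge\mathrm E\big[Ie^{-I}\big]=\mathrm E\big[e^{-I}\sup_n\eta_n\big]\ge\mathrm E\Big[e^{-I}\sum_n\eta_n\,1_{\{\eta_n>a(U)\ge\eta_{n'}\text{ for all }n'\ne n\}}\Big].
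$$
Adding a point $(r,v,w)$ increases $I$ by at most $b(v)/r\le1$. The Mecke equation [12, Theorem 4.1] therefore gives
$$
1\ge e^{-1}\int_0^1h(u)\,\mathrm E\Big[e^{-I}\,1_{\{\eta_n\le a(u)\text{ for all }n\}}\,\Big|\,U=u\Big]\,\mathrm du.
$$
Both factors inside the expectation decrease when points are added, and the indicator has mean at least $e^{-1}$. Such functionals of a Poisson process are nonnegatively correlated by the Harris–FKG inequality [12, Theorem 20.4]. Hence
$$
1\ge e^{-2}\,\mathrm E[e^{-I}]\;\mathrm E\,h(U).
$$
Since $\mathrm E[e^{-I}]>0$, condition (9) follows. $\square$

**Example 1 (Multiple stable integrals do not suffice).** In (3), take $c=0$ and $g(u,v,w)=\Phi^{-1}(w)$, where $\Phi$ is the standard normal distribution function. Conditioning on the radii shows that
$$
X\sim\big(R_iR'_jN_{ij}\big)_{i,j},\qquad R_i^2:=\sum_m\xi_{i,m}^2,\qquad R_j'^{\,2}:=\sum_n\xi_{j,n}'^{\,2},
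$$
with independent standard normal $N_{ij}$.

An array built from single and double stable integrals, with possibly random coefficients, has the form
$$
c(\alpha)\,S_{ij}+\phi(\alpha,\zeta_i,\zeta'_j).
$$
Here $\alpha$, the iid row variables $\zeta_i$, the iid column variables $\zeta'_j$ and the $S_{ij}$ are independent. Suppose that $X$ had the law of such an array.

Let $\mathcal F$ be generated by all entries other than $X_{11}$. Averaging $\log|X_{1j}|$ over $j\ge2$ and $\log|X_{i1}|$ over $i\ge2$ recovers $R_1$ and $R_1'$. So $\mathrm E[X_{11}^2\mid\mathcal F]=R_1^2R_1'^{\,2}$ is a.s. finite. Since $\mathrm ES_{11}^2=\infty$, this forces $c(\alpha)=0$ a.s.

The signs of the entries of $X$ are iid and fair. With $\psi:=\operatorname{sgn}\phi$ we obtain
$$
0=\mathrm E\operatorname{sgn}(X_{11}X_{12}X_{21}X_{22})
=\mathrm E\Big[\Big(\mathrm E\big[\psi(\alpha,\zeta_1,\zeta'_1)\,\psi(\alpha,\zeta_2,\zeta'_1)\mid\alpha,\zeta_1,\zeta_2\big]\Big)^2\Big].
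$$
Thus the integral operator $\Psi$ with kernel $\psi(\alpha,\cdot,\cdot)$ satisfies $\Psi\Psi^*=0$ a.s. It follows that $\phi=0$ a.e., a contradiction. The randomization on pairs of Poisson points in (2) and (3) is therefore necessary for every $p\in(0,2)$.
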